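\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\arrow}{\longrightarrow}
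\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\begin{center}
{\Large\bf Rigidity of the tangent bundle\\[1mm] and Verbitsky's compactness theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.72\linewidth}
Let $X$ be a hyperk\"ahler deformation of the Hilbert scheme of $n\geq 2$ points on a K3 surface. Verbitsky's compactness theorem asserts, under assumptions of genericity and stability, that the stable deformations of $TX$ form a compact hyperk\"ahler variety. We give a short proof which needs neither assumption. We show that $H^1(X,\End TX)=0$, so that this variety is a point. The vanishing was known for $n=2$ and expected for all $n$. It follows from two exact sequences on the locus where at most two points collide. We also show, by a counterexample, that the compactness theorem stated by Verbitsky for arbitrary hyperholomorphic bundles does not hold.
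\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{An overview}

\subsubsection{The compactness theorem}

A bundle on a hyperk\"ahler manifold is {\bf hyperholomorphic} if it carries a Hermitian connection whose curvature has type $(1,1)$ for each induced complex structure. The basic example is the tangent bundle. Stable deformations of such a bundle form a singular hyperk\"ahler variety (\cite{V1}), and the subject of \cite{V2} is the compactness of this variety.

The main theorem of that paper (\cite{V2}, Theorem 1.1) concerns the Hilbert scheme $M$ of $n\geq2$ points on a K3 surface. Its hypothesis is that semistable bundle deformations of the tangent bundle are stable, for almost all complex structures induced by a generic hyperk\"ahler structure. Its conclusion is that, for each complex structure $J$ and each generic polarization $\omega$, the deformation space $\cM_{J,\omega}(T(M,J))$ is a compact singular hyperk\"ahler variety with a smooth compact hyperk\"ahler desingularization. Here $J$ runs through the deformation class of the Hilbert scheme (\cite{V2}, Definition 5.8); one now says that $(M,J)$ is {\bf of $K3^{[n]}$-type}.

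We prove the following stronger statement.

\begin{theorem}\label{main}
Let $X=(M,J)$ be of $K3^{[n]}$-type, $n\geq2$, and let $\omega$ be any K\"ahler class on $X$. Then every $\omega$-semistable deformation of $TX$ is isomorphic to $TX$, and $\cM_{J,\omega}(TX)$ is a reduced point. In particular, this space is compact and hyperk\"ahler, and is its own smooth desingularization.
\end{theorem}

The argument of \cite{V2} studies the singular sheaves to which a bundle might degenerate. It involves Yang--Mills theory on reflexive sheaves, $C$-restricted complex structures, quaternionic-K\"ahler geometry, Maruyama's compactification and twistor paths. Our proof of Theorem \ref{main} uses none of these, and no result of \cite{V2}. It rests on a vanishing theorem.

\begin{theorem}\label{rigid}
For $X$ of $K3^{[n]}$-type, $n\geq 2$, one has $H^1(X,\End TX)=0$.
\end{theorem}

\subsubsection{Earlier work}

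The closest result is due to V.~Gavran (\cite{G}), who proved Theorem \ref{rigid} for $n=2$. He computes a series of Ext groups of tautological bundles on the Hilbert square, and transports the answer along twistor paths. The plan of computing on the Hilbert scheme and then deforming is the same as his; the computation is different. The case $n>2$ was left open in \cite{G}. It is recorded as an expectation by A.~Bottini (\cite{Bo}), who uses invariant forms on a product to construct obstructed deformations of the tangent bundle of a generalized Kummer fourfold.

The idea of discarding all collisions but the simplest goes back to A.~Beauville (\cite{Be}). B.~Fantechi (\cite{F}) compared the Hilbert scheme with the symmetric product in order to find the deformations of the Hilbert scheme itself.

\subsubsection{Other hyperholomorphic bundles}

In \cite{V2}, the main theorem is deduced from compactness statements for an arbitrary hyperholomorphic bundle (Theorems 9.11 and 10.17 there). We do not prove those statements: they are false as formulated, and Theorem \ref{counter} gives a counterexample. Theorems 10.18 and 10.20 of \cite{V2}, which assume a generic polarization, are derived from them. Beyond the tangent bundle in $K3^{[n]}$-type, we neither prove nor disprove these two.

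\subsection{Tensors on a Hilbert scheme: an introduction}

The symplectic form identifies endomorphisms of the tangent bundle with 2-tensors. Let $S$ be a K3 surface. Away from the diagonals, a 2-tensor on $S^{[n]}$ is a permutation-invariant 2-tensor on $S^n$. Along the exceptional divisor the two notions differ, and the difference is visible in one coordinate chart. Subsets of codimension two may be ignored when proving that $H^1$ vanishes, so no other chart is needed, whatever the value of $n$.

The comparison gives two possible sources of classes in $H^1$. One is the deformations of $TS$. These acquire a pole along the exceptional divisor. The other is holomorphic 1-forms and symmetric 2-tensors on $S$, and a K3 surface has none.

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} fixes the terminology and lists the standard results we need.
\item Section \ref{hilb} contains the computation on the Hilbert scheme.
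\item Section \ref{defo} deduces Theorems \ref{rigid} and \ref{main}. The proof of the main theorem ends there.
\item Section \ref{example} constructs the counterexample. Nothing else depends on it.
\end{itemize}

\section{Hyperk\"ahler manifolds and stable bundles}\label{prelim}

\subsection{Hyperk\"ahler manifolds}

Let $X$ be a {\bf simple} hyperk\"ahler manifold: it is compact, K\"ahler and simply connected, and $H^{2,0}(X)$ is spanned by a symplectic form. We recall some standard facts (\cite{Be}; \cite{H}, \S1).

Each K\"ahler class $\omega$ contains a metric with holonomy $Sp(n)$, where $\dim_\C X=2n$. The complex structures induced by this metric form a holomorphic family over $\C P^1$, the {\bf twistor family}. The Kuranishi space $\Def(X)$ is smooth, with tangent space $H^1(TX)\cong H^{1,1}(X)$, and the twistor family gives a smooth curve in it with tangent line $\C\omega$. We say that $X$ is of $K3^{[n]}$-type if it can be deformed, through simple hyperk\"ahler manifolds, to the Hilbert scheme $S^{[n]}$ of a K3 surface.

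The Levi-Civita connection makes $TX$ and $\End TX$ hyperholomorphic, so the following result applies to them.

\begin{theorem}[\cite{V1}, Corollary 8.1]\label{twistor}
Let $B$ be a hyperholomorphic bundle on a compact hyperk\"ahler manifold $M$. Then the dimension of $H^i((M,L),\End B)$ is the same for all induced complex structures $L$.
\end{theorem}

On a K3 surface $S$, holomorphic tensors are parallel by Bochner's principle, and the holonomy is $SU(2)$. Together with $b_1(S)=0$, this gives
\begin{equation}\label{K3}
H^0(S,\Omega_S)=H^0(S,\Sym^2\Omega_S)=H^1(S,\cO_S)=0 .
\end{equation}

We shall also use the Hartogs theorem for cohomology.

\begin{theorem}[\cite{S}]\label{hartogs}
Let $B$ be a holomorphic bundle on a complex manifold $N$, and $\Sigma\subset N$ a closed analytic subset of codimension at least $c$. The restriction $H^i(N,B)\to H^i(N\setminus\Sigma,B)$ is bijective for $i\leq c-2$ and injective for $i=c-1$.
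\end{theorem}

\subsection{Stable bundles and their deformations}

Stability always means slope stability with respect to a K\"ahler class, and semistable sheaves are torsion-free. The tangent bundle of a simple hyperk\"ahler manifold is Hermite--Einstein with irreducible holonomy. Hence it is stable for every K\"ahler class (\cite{K}, Chapter V, \S8).

\begin{definition}[cf.\ \cite{V2}, Definitions 9.7 and 9.9]
A sheaf $F'$ on $X$ is a {\bf deformation} of $F$ if both are fibers of a coherent sheaf on $X\times Y$, flat over a variety $Y$ (a reduced irreducible complex space). For a stable bundle $F$ on $X=(M,J)$, we write $\cM_{J,\omega}(F)$ for the moduli space of its $\omega$-stable bundle deformations.
\end{definition}

\begin{lemma}\label{schur}
Let $F$ be a stable bundle, and $F'$ a semistable sheaf of the same rank and slope. Then any non-zero map $\phi:F\to F'$ is an isomorphism.
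\end{lemma}

\begin{proof}
An image of smaller rank would have slope greater than that of $F$, contrary to the semistability of $F'$. Thus $\det\phi$ is a non-zero section of a line bundle of degree zero, and it has no zeros. The composition $F\to F'\subset F'^{**}$ is then a map of reflexive sheaves which is bijective outside codimension two. Hence it is bijective, and so is $\phi$.
\end{proof}

\section{Tensors on the Hilbert scheme}\label{hilb}

For a complex manifold $N$, put $\Theta_N:=\Omega_N\otimes\Omega_N$. When $N$ is holomorphically symplectic, $\Theta_N\cong\End TN$. This section is devoted to the following result.

\begin{proposition}\label{vanishing}
Let $S$ be a K3 surface and $n\geq2$. Then $H^1(S^{[n]},\Theta_{S^{[n]}})=0$.
\end{proposition}

\subsection{Collisions of two points}

We recall the description of $S^{[n]}$ given in \cite{Be}, \S6. Let $V\subset S^n$ be the set of $n$-tuples with at least $n-1$ distinct entries. Its complement has codimension at least 4. The diagonals $\{s_i=s_j\}$ are disjoint in $V$; let $b:\widetilde V\to V$ be the blow-up of their union. The quotient by the symmetric group,
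\[ g:\widetilde V\arrow U:=\widetilde V/\fS_n, \]
is an open subset of $S^{[n]}$ whose complement has codimension at least 2. By Theorem \ref{hartogs}, it suffices to show that $H^1(U,\Theta_U)=0$.

Let $Z\subset V$ be the diagonal $\{s_1=s_2\}$, and $p:Z\to S$ the map giving the double point. We identify the normal bundle of $Z$ with $p^*TS$ by means of
\begin{equation}\label{normal}
p^*TS\hookrightarrow TV|_Z,\qquad v\mapsto(v,-v,0,\dots,0).
\end{equation}
The exceptional divisor over $Z$ is the $\C P^1$-bundle $\pi:E\to Z$ of lines in $p^*TS$. Since $S$ has trivial canonical bundle, $K:=\Omega_{E/Z}$ is isomorphic to $\cO_E(-2)$.

The divisor $D\subset U$ of non-reduced subschemes is the quotient of $E$ by the free action of $\fS_{n-2}$. Therefore the cohomology of a bundle on $D$ embeds into the cohomology of its pullback to $E$.

Finally, $Z$ is an open subset of $S^{n-1}$ with complement of codimension at least 2. Theorem \ref{hartogs}, the K\"unneth formula and \eqref{K3} give
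\begin{gather}
H^0(Z,\Omega_Z)=H^0(Z,p^*\Sym^2\Omega_S)=0,\label{Z0}\\
p^*:H^1(S,\Sym^2\Omega_S)\arrow H^1(Z,p^*\Sym^2\Omega_S)\ \text{ is injective.}\label{Z1}
\end{gather}

\subsection{Two exact sequences}

Let $\cA:=(g_*b^*\Theta_V)^{\fS_n}$ be the sheaf of invariant tensors. It coincides with $\Theta_U$ outside $D$, and we regard its sections as meromorphic tensors on $U$. Put $\cC:=\cA\cap\Theta_U$.

\begin{lemma}\label{sequences}
There are vector bundles $\cL$, $\cQ$ on $D$ and exact sequences
\begin{gather}
0\arrow\cC\arrow\cA\arrow\cL\arrow0,\label{seqA}\\
0\arrow\cC\arrow\Theta_U\arrow\cQ\arrow0\label{seqB}
\end{gather}
with the following properties.
\begin{description}
\item[(i)] The pullback of $\cL$ to $E$ is $\cO_E(2)$. The map $\cA\to\cL$ restricts a tensor to the tautological line $\cO_E(-1)\subset\pi^*p^*TS$, embedded by \eqref{normal}.
\item[(ii)] The pullback of $\cQ$ to $E$ is $\Theta_E/\pi^*\Theta_Z$.
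\end{description}
\end{lemma}

\begin{proof}
Fix a point of $E$ and a chart $z$ on $S$ around the corresponding double point. Put $(x,y)=z(s_1)-z(s_2)$. Let $w=(w_k)$ consist of $z(s_1)+z(s_2)$ and local coordinates of $s_3,\dots,s_n$. After a linear change of $z$, our point lies in the chart $(x,t,w)$ of $\widetilde V$, where $y=xt$. Its stabilizer is generated by the transposition $(x,t,w)\mapsto(-x,t,w)$. Thus $(u,t,w)$, with $u=x^2$, is a chart on $U$, in which $D=\{u=0\}$.

The bundle $b^*\Omega_V$ has the frame $dx$, $x\,dt=dy-t\,dx$, $dw_k$. The first two elements are odd under the transposition, and the others are even. To get a frame of $\cA$, take the tensor products of two of these elements and multiply the odd products by $x$. Up to constants and the order of the factors, the result is
\begin{equation}\label{frame}
\begin{gathered}
u^{-1}du\otimes du,\qquad du\otimes dt,\qquad du\otimes dw_k,\qquad dw_k\otimes dw_l,\\
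u\,dt\otimes dt,\qquad u\,dt\otimes dw_k .
\end{gathered}
\end{equation}
A frame of $\cC$ is obtained by replacing the first element with $du\otimes du$.

Hence $\cL:=\cA/\cC$ is a line bundle on $D$, generated by $u^{-1}du\otimes du=4\,dx\otimes dx$. The tautological line is spanned by $\partial_x+t\partial_y$. On this vector $dx$ equals 1, while $dy-t\,dx$ and $dw_k$ vanish. This gives (i).

Likewise, $\cQ:=\Theta_U/\cC$ is a bundle on $D$ with the frame $dt\otimes dt$, $dt\otimes dw_k$, $dw_k\otimes dt$. Since $\pi$ is the map $(t,w)\mapsto w$, restriction of tensors to $D$ gives (ii).
\end{proof}

\subsection{The vanishing of cohomology}

\begin{proof}[Proof of Proposition \ref{vanishing}]
By \eqref{seqB}, we need to show that $H^1(\cQ)$ and $H^1(\cC)$ vanish.

\medskip

{\bf Step 1:} {\it $H^1(\cQ)=0$.}
The sequence $0\to\pi^*\Omega_Z\to\Omega_E\to K\to0$ gives
\[
0\arrow(K\otimes\pi^*\Omega_Z)^{\oplus2}\arrow\Theta_E/\pi^*\Theta_Z\arrow K^2\arrow0 .
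\]
We have $\pi_*K=\pi_*K^2=0$. By relative duality, $R^1\pi_*K=\cO_Z$ and $R^1\pi_*K^2=(\pi_*\cO_E(2))^*\cong p^*\Sym^2\Omega_S$. Therefore
\[
H^1(E,K\otimes\pi^*\Omega_Z)=H^0(Z,\Omega_Z),\qquad
H^1(E,K^2)=H^0(Z,p^*\Sym^2\Omega_S).
\]
Both groups vanish by \eqref{Z0}.

\medskip

{\bf Step 2:} {\it $H^1(\cA)\cong H^1(S,\Sym^2\Omega_S)$.}
The map $g$ is finite, $Rb_*\cO_{\widetilde V}=\cO_V$, and $S^n\setminus V$ has codimension at least 4. Hence
\[
H^1(U,\cA)=H^1(V,\Theta_V)^{\fS_n}=H^1(S^n,\Theta_{S^n})^{\fS_n}.
\]
Write $\Theta_{S^n}=\bigoplus_{i,j}p_i^*\Omega_S\otimes p_j^*\Omega_S$, where $p_i$ are the projections. By the K\"unneth formula and \eqref{K3}, the summands with $i\neq j$ have no first cohomology. Each summand with $i=j$ contributes
\[ H^1(S,\Theta_S)=H^1(S,\Sym^2\Omega_S\oplus\cO_S)=H^1(S,\Sym^2\Omega_S). \]
So the invariant classes are the sums $\sum_ip_i^*\alpha$, with $\alpha\in H^1(S,\Sym^2\Omega_S)$.

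\medskip

{\bf Step 3:} {\it $H^1(\cC)=0$.}
By Lemma \ref{sequences} (i),
\[ H^i(\cL)\subset H^i(E,\cO_E(2))=H^i(Z,p^*\Sym^2\Omega_S). \]
Thus $H^0(\cL)=0$ by \eqref{Z0}. The map $H^1(\cA)\to H^1(\cL)$ is induced by restricting a tensor to the subbundle \eqref{normal} and symmetrizing. This operation sends $p_1^*\alpha$ and $p_2^*\alpha$ to $p^*\alpha$, because a quadratic form has the same value on $v$ and $-v$. It kills $p_i^*\alpha$ for $i>2$. So $\sum_ip_i^*\alpha$ goes to $2p^*\alpha$, and the map is injective by \eqref{Z1}. Now \eqref{seqA} gives $H^1(\cC)=0$.
\end{proof}

\section{Deformations of the tangent bundle}\label{defo}

\subsection{Changing the complex structure}

\begin{proof}[Proof of Theorem \ref{rigid}]
The vanishing of $H^1(\End TX)$ holds for Hilbert schemes by Proposition \ref{vanishing}, and it is an open condition on $X$ by semicontinuity. It remains to see that non-vanishing is also open.

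Suppose that $H^1(\End TX)\neq0$. Let $\Sigma\subset\Def(X)$ be the analytic subset on which this group is non-zero. By Theorem \ref{twistor}, $\Sigma$ contains the twistor curve of each K\"ahler class on $X$. Suppose that a non-zero germ of a holomorphic function vanishes on $\Sigma$. Its lowest homogeneous term is a non-zero polynomial on $H^{1,1}(X)$ which vanishes on the K\"ahler cone. This is impossible, because the cone is open in $H^{1,1}(X,\R)$. Therefore $\Sigma$ is a neighbourhood of the origin.
\end{proof}

\subsection{The deformation space}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cF$ be a flat family of sheaves on $X$ over a variety $Y$, with $\cF_{y_0}=TX$. Since $H^1(\End TX)=0$, the base change theorem extends the identity of $TX$ to a family of maps $TX\to\cF_y$ for $y$ near $y_0$. By semicontinuity,
\[ \{y\in Y\ |\ \Hom(TX,\cF_y)\neq0\} \]
is a closed analytic subset. It has an interior point, so it equals $Y$. By Lemma \ref{schur}, every semistable $\cF_y$ is isomorphic to $TX$. Thus $\cM_{J,\omega}(TX)$ has one point. It is reduced, because its tangent space $H^1(\End TX)$ is zero.
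\end{proof}

\begin{remark}
One may prefer to define the deformation space as the connected component of $TX$ in the moduli of all stable bundles. This is the same reduced point, by Theorem \ref{rigid}.
\end{remark}

\section{A non-compact moduli space of hyperholomorphic bundles}\label{example}

In this section we show that Theorems 9.11 and 10.17 of \cite{V2} fail. We first recall their terminology, for a hyperk\"ahler manifold $X$ of complex dimension 4.

A closed subset is {\bf trianalytic} if it is analytic for all induced complex structures. Fix anticommuting induced complex structures $I$, $J$, and put $\deg_L\eta=\int_X\eta\,\omega_L^{4-k}$ for $\eta\in H^{2k}(X)$. An integral class $\eta\in H^{2,2}_I(X)$ is {\bf of CA-type} if, for all such $J$, one has $\deg_I\eta\geq|\deg_J\eta|$, and $\deg_I\eta=\deg_J\eta$ only when $\eta$ is $SU(2)$-invariant. An algebraic $I$ is {\bf $C$-restricted} if $|\deg_I\eta|>C$ for every non-invariant $\eta$ which is either an integral $(1,1)$-class or a class of CA-type.

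According to the two theorems, conditions (i)--(iii) below should imply compactness.

\begin{theorem}\label{counter}
There exist a simple hyperk\"ahler manifold $X$ with $\dim_\C X=4$, an induced complex structure $I$, and a stable hyperholomorphic bundle $F$ of rank 4 on $(X,I)$, such that
\begin{description}
\item[(i)] all proper trianalytic subvarieties of $X$ are finite;
\item[(ii)] $I$ is $C$-restricted for a positive number $C\geq\deg_Ic_2(F)$;
\item[(iii)] all semistable bundle deformations of $F$ are stable;
\item[(iv)] the moduli space of these deformations is not compact.
\end{description}
\end{theorem}

Write $\Delta(A)=2rc_2(A)-(r-1)c_1(A)^2$ for the discriminant of a sheaf of rank $r$. For $A$ semistable, Bogomolov's inequality says that $\deg_I\Delta(A)\geq0$ (\cite{HL}). We use three further results, all due to Verbitsky and independent of Section 9 of \cite{V2}.

\begin{description}
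\item[(a)] A surface $Y\subset(X,I)$ has $\deg_I[Y]\geq|\deg_J[Y]|$, and it is trianalytic if $\deg_I[Y]=\deg_J[Y]$ (\cite{V2}, Proposition 2.11).
\item[(b)] A stable reflexive sheaf $A$ with invariant $c_1$ has $\deg_I\Delta(A)\geq|\deg_J\Delta(A)|$. If $\deg_I\Delta(A)=\deg_J\Delta(A)$, then $\Delta(A)$ is invariant and the singular set of $A$ is trianalytic (\cite{V2}, 3.16, 3.19 and 3.24).
\item[(c)] The normalization of a trianalytic subvariety is a smooth hyperk\"ahler manifold, and its map to $X$ respects the hyperk\"ahler structures (\cite{V3}).
\end{description}

\subsection{The fourfold}

Put $m=1000$; what matters is that $m$ is large and $4m+1$ is not a square. Let $(S,H)$ be a very general polarized K3 surface of degree $2d$, where $d=4m^2+m$, and let $(X,I)=S^{[2]}$.

The cohomology of $X$ is well known (\cite{Be}, \cite{OG2}). One has $H^2(X,\Z)=H^2(S,\Z)\oplus\Z\delta$, with Bogomolov--Beauville form $q$ and $q(\delta)=-2$. Also, $H^4(X,\Q)=\Sym^2H^2(X,\Q)$, and
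\[ \alpha^4=3q(\alpha)^2,\qquad c_2(X)\,\alpha^2=30\,q(\alpha),\qquad c_2(X)^2=828 \]
for $\alpha\in H^2(X)$. Let $s$ be the class of the surface of subschemes containing a given point. Then $s^2=1$, $s\delta^2=-1$ and $c_2(X)=24s-3\delta^2$. Put
\[ h=H-2m\delta,\qquad e=2h-\delta . \]
These classes form a basis of $\Pic X$, with
\[ q(h)=2m,\qquad q(h,e)=0,\qquad q(e)=-2(4m+1). \]

By \cite{BM}, \S13, the nef cone of $X$ is spanned by $H$ and $H-\nu\delta$. Here $\nu$ equals $\sqrt d$, or $dy/x$ with $x^2-dy^2=1$, or $2dy/x$ with $x^2-4dy^2=5$, for some positive integers $x,y$. In each case $\nu^2>d-5/4>4m^2$, so $h$ is ample. We give $X$ the hyperk\"ahler structure with $\omega_I=h$.

The invariant part of $H^2(X,\Q)$ is $\Q e$. Since $S$ is very general, the rational $(2,2)$-classes are spanned by $h^2$, $he$, $e^2$ and $c_2(X)$. The invariant ones are spanned by $e^2$ and $c_2(X)$. On this plane the intersection form is positive definite, because $3\cdot828>30^2$.

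\begin{claim}\label{notri}
All proper trianalytic subvarieties of $X$ are finite.
\end{claim}

\begin{proof}
Otherwise, (c) gives a finite map $f:Y\to X$ from a K3 surface or a 2-torus, such that $f^*$ commutes with $SU(2)$. The only non-trivial summand of the representation $H^2(X,\R)$ is the irreducible one containing $h$, and $f^*h\neq0$. So the kernel of $f^*$ consists of invariant classes, and $f^*$ is injective on the 22-dimensional space $e^\perp\subset H^2(X,\Q)$. It follows that $Y$ is a K3 surface and $e^\perp\cong H^2(Y,\Q)$.

The class $f_*[Y]$ is a combination of $e^2$ and $c_2(X)$. Hence the intersection form of $Y$ is a rational multiple of $q|_{e^\perp}$. As 22 is even, the two forms have the same determinant modulo squares. These determinants are $-1$ and $-(4m+1)$, a contradiction.
\end{proof}

\begin{claim}\label{gap}
Let $\eta$ be an integral $(2,2)$-class with $|\deg_J\eta|\leq\deg_I\eta<2m^2$. Then $\deg_I\eta=\deg_J\eta$. Moreover, $I$ is $m^2$-restricted.
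\end{claim}

\begin{proof}
Let $a$ be the coefficient of $h^2$ in $\eta$. The class $\omega_J$ is orthogonal to $h$ and $e$, and $q(\omega_J)=q(h)$. This gives $\deg_I\eta-\deg_J\eta=2aq(h)^2=8am^2$.

The lattice $H^2(S,\Z)$ contains two orthogonal hyperbolic planes, with $H$ primitive in the first. So it contains a vector $x_0$ with $x_0^2=2$ and $x_0H=4m+1$. For $x=x_0-\delta$ we have $q(x)=q(x,e)=0$ and $q(x,h)=1$. Thus $2a=\eta x^2$ is an integer. Consequently $\deg_I\eta-\deg_J\eta$ is a multiple of $4m^2$ lying in $[0,4m^2)$, and it vanishes.

This shows that non-invariant classes of CA-type have degree at least $2m^2$. For $(1,1)$-classes, $\deg_I(kh+le)=12m^2k$.
\end{proof}

\subsection{Semistable bundles}

Let $G$ be a bundle of rank 2 on $S$ with $c_1=0$ and $c_2=4$. Let $G^{[2]}$ be the tautological bundle on $X$, whose fiber at a subscheme $W$ is $H^0(G|_W)$. In the notation of Section \ref{hilb}, $g^*G^{[2]}$ is an extension of $b^*p_2^*G$ by $b^*p_1^*G(-E)$, and $g^*\delta=[E]$. The Whitney formula gives, for $G^{[2]}$,
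\begin{equation}\label{chern}
c_1=-2\delta,\qquad c_2=4s+\delta^2,\qquad c_4=6,\qquad \Delta=\tfrac43c_2(X).
\end{equation}

\begin{proposition}\label{allstable}
A semistable vector bundle $P$ of rank 4 on $X$ with the Chern classes \eqref{chern} is stable.
\end{proposition}

We need an elementary inequality.

\begin{lemma}\label{c4}
Let $0\to A\to P\to B\to0$ be an exact sequence on a smooth projective fourfold $X$. Suppose that $P$ is a bundle of rank 4, and $B$ is a bundle of rank 2 outside a finite set $\Sigma$. Then $c_4(P)\leq c_2(A)c_2(B)$.
\end{lemma}

\begin{proof}
Resolve the rational section of the Grassmann bundle of $P$ defined by $B$. We get a smooth modification $\rho:\widetilde X\to X$, bijective outside $\Sigma$, and an exact sequence of bundles $0\to\widetilde A\to\rho^*P\to\widetilde B\to0$. For $\alpha,\beta\in H^4(\widetilde X)$ put $\epsilon(\alpha,\beta)=\rho_*\alpha\cdot\rho_*\beta-\alpha\beta$. We have to show that $\epsilon(c_2(\widetilde A),c_2(\widetilde B))\geq0$.

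Choose a line bundle $L$ such that $P\otimes L$ and $P^*\otimes L$ are globally generated. Since $\rho^*L$ is trivial on the exceptional divisors, the second Chern classes of $\widetilde A^*\otimes\rho^*L$ and $\widetilde B\otimes\rho^*L$ differ from those of $\widetilde A$ and $\widetilde B$ by pullbacks. By the projection formula, adding pullbacks does not change $\epsilon$.

The two twisted bundles are globally generated. The zero loci of their general sections are surfaces, possibly empty, which meet transversally and away from the exceptional divisors. Their images in $X$ meet at the same points, and possibly at points of $\Sigma$. Isolated intersections have positive multiplicity, so $\epsilon\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{allstable}]
Suppose that $A\subset P$ is a saturated subsheaf of the same slope and of rank $r$, $0<r<4$. Then $A$ is reflexive, and both $A$ and $B=P/A$ are semistable.

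\medskip

{\bf Step 1:} {\it $A$ and $B$ are stable of rank 2, with $c_1=-\delta$.}
The class $\xi=c_1(A)/r-c_1(B)/(4-r)$ is orthogonal to $h$, so it lies in $\frac1{12}\Z e$. Additivity of the Chern character gives
\begin{equation}\label{disc}
\frac{\Delta(P)}4=\frac{\Delta(A)}r+\frac{\Delta(B)}{4-r}-\frac{r(4-r)}4\,\xi^2 .
\end{equation}
Take degrees and divide by $q(h)$. Bogomolov's inequality yields $10\geq\frac34|q(\xi)|$. If $\xi\neq0$, then $|q(\xi)|\geq(8m+2)/144$, which is too large. So $\xi=0$ and $c_1(A)=-r\delta/2$, which forces $r=2$. Since ranks 1 and 3 cannot occur, $A$ and $B$ are stable.

\medskip

{\bf Step 2:} {\it $B$ is locally free outside a finite set, and $c_2(A)-c_2(B)$ is invariant.}
Let $Y$ be the effective 2-dimensional cycle of $B^{**}/B$. By \eqref{disc},
\[ \Delta(A)+\Delta(B^{**})+4[Y]=\tfrac23c_2(X). \]
The terms on the left have non-negative degrees with sum $40m<2m^2$. By (a) and Claims \ref{gap} and \ref{notri}, we get $Y=0$. The sheaves $A(h)$ and $B^{**}(h)$ have $c_1=e$. By (b) and the same two claims, their discriminants are invariant and their singular sets are finite. In particular, $c_2(A)-c_2(B)=\frac14(\Delta(A)-\Delta(B^{**}))$ is invariant.

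Outside these singular sets, $B$ has a locally free resolution of length one, and $B^{**}/B$ is supported in codimension at least 3. At a generic point of this support, $B$ would have depth 1, whereas the Auslander--Buchsbaum formula gives depth at least 2. So $B=B^{**}$ outside a finite set.

\medskip

{\bf Step 3:} {\it The contradiction.}
By \eqref{chern}, $c_2(A)+c_2(B)=4s$. Invariant rational classes have non-negative square, so Lemma \ref{c4} gives
\[ 6=c_4(P)\leq c_2(A)c_2(B)=\tfrac14\Big((4s)^2-\big(c_2(A)-c_2(B)\big)^2\Big)\leq4 . \]
Hence $A$ does not exist.
\end{proof}

\subsection{A degenerating family}

The transform used below was studied by N.~Addington (\cite{A}), and the sheaf $R$ by E.~Markman (\cite{M}).

\begin{proposition}\label{family}
There is a flat family $P_t$ of sheaves on $X$ over a smooth pointed curve $(\Gamma,0)$, such that $P_t$ is a bundle with the Chern classes \eqref{chern} for $t\neq0$, and $P_0$ is semistable but not stable.
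\end{proposition}

\begin{proof}
The moduli space of Gieseker semistable sheaves on $S$ with rank 2, $c_1=0$ and $c_2=4$ is irreducible, and its general point is a stable bundle (\cite{OG1}, \cite{KLS}). Fix $W_0\in X$. The moduli space contains the point $I_{W_0}\oplus I_{W_0}$, where $I_W$ denotes the ideal sheaf of $W$. So there is a flat family $G_t$ over a smooth curve $\Gamma$, such that $G_t$ is a Gieseker stable bundle for $t\neq0$, and $G_0$ is an extension of $I_{W_0}$ by itself.

The sheaves $G_t$ and $I_W$ have the same reduced Hilbert polynomial. For $(W,t)\neq(W_0,0)$ they have no common stable factor, so $\Hom(G_t,I_W)$ and $\Ext^2(G_t,I_W)=\Hom(I_W,G_t)^*$ vanish. Thus the spaces $\Ext^1(G_t,I_W)$ form a bundle on $X\times\Gamma$ minus a point. Extend it to a reflexive sheaf. This sheaf is flat over $\Gamma$, with torsion-free fibers $P_t$.

For $t\neq0$ we have $G_t\cong G_t^*$, and $H^*(G_t)=0$ by stability and Riemann--Roch. Hence $\Ext^1(G_t,I_W)=H^0(G_t|_W)$, that is, $P_t=G_t^{[2]}$.

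Outside $W_0$, the sheaf $P_0$ is an extension of $R$ by itself, where $R$ is the bundle of rank 2 with fibers $\Ext^1(I_{W_0},I_W)$. By \eqref{chern}, $c_1(R)=-\delta$ and $c_2(R)=2s\neq0$. It remains to show that $R$ is semistable.

Apply $\Hom(I_{W_0},\cdot)$ to $0\to I_W\to\cO_S\to\cO_W\to0$. For $W$ disjoint from $W_0$ we get
\[ 0\arrow H^0(\cO_W)/\C\arrow\Ext^1(I_{W_0},I_W)\arrow\Ext^1(I_{W_0},\cO_S)=\C\arrow0 . \]
This is an exact sequence $0\to\cO(-\delta)\to R\to\cO\to0$ outside a subset of codimension 2. It does not split, for otherwise $R\cong\cO\oplus\cO(-\delta)$ by Hartogs' theorem, and $c_2(R)=0$.

Suppose that a line bundle $L\subset R$ has slope greater than that of $R$, that is, $q(L,h)>-2m$. Since $q(L,h)\in2m\Z$, we have $q(L,h)\geq0$. Then $L$ has no non-zero maps to $\cO(-\delta)$, and its map to $\cO$ is an isomorphism. This splits the sequence, a contradiction.
\end{proof}

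\begin{proof}[Proof of Theorem \ref{counter}]
Semistability is open in flat families. After shrinking $\Gamma$, all $P_t$ are semistable, and those with $t\neq0$ are stable by Proposition \ref{allstable}. Let $F=P_t(h)$ for one such $t$. The classes $c_1(F)=2e$ and $c_2(F)=\frac16c_2(X)+\frac32e^2$ are invariant. A stable bundle with this property is hyperholomorphic (\cite{V1}, Theorem 2.5).

Claim \ref{notri} gives (i). Claim \ref{gap} gives (ii), with $C=m^2$. (The number $\deg_Ic_2(F)$ is in fact negative, but $C$ also exceeds $\deg_I\Delta(F)=80m$.) Proposition \ref{allstable} gives (iii).

If the moduli space were compact, some sequence $P_{t_k}(h)$ with $t_k\to0$ would converge to a stable bundle $F'$. By semicontinuity, $\Hom(F',P_0(h))\neq0$. Then $P_0$ would be stable by Lemma \ref{schur}, and it is not. This proves (iv).
\end{proof}

\begin{remark}
The difficulty is already visible in the local Theorem 9.3 of \cite{V2}. That theorem concerns a family which is locally free outside one point. It asserts that the reflexive hull of the family is locally free if the hull of the special fiber has a hyperholomorphic connection. On $\C^4\times\C$, with coordinates $(z,t)$, consider the cohomology $\cF$ of the standard instanton monad
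\[
\cO\xrightarrow{(z_1,\,z_2,\,z_3,\,z_4,\,t,\,0)}\cO^6\xrightarrow{(-z_2,\,z_1,\,-z_4,\,z_3,\,0,\,t)}\cO .
\]
It is locally free outside the origin. On $(\C^4\setminus0)\times\{0\}$ it is the sum of $\cO^2$ and the pullback of the basic instanton on $\mathbb HP^1$. The curvature of the latter is $SU(2)$-invariant and of order $|z|^{-2}$, hence locally square-integrable. Yet $\cF^{**}$ is not locally free, because on a punctured ball in $\C^5$ one has $H^1(\cF)=\C$ and $H^1(\cO)=0$.
\end{remark}

{\small
\begin{thebibliography}{OG2}

\bibitem[A]{A} N.~Addington, {\it New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016), 223--260.

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`\i, {\it MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014), 505--590.

\bibitem[Be]{Be} A.~Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

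\bibitem[Bo]{Bo} A.~Bottini, {\it The tangent bundle of a generalized Kummer fourfold is obstructed}, arXiv:2608.24860.

\bibitem[F]{F} B.~Fantechi, {\it Deformation of Hilbert schemes of points on a surface}, Compositio Math. 98 (1995), 205--217.

\bibitem[G]{G} V.~Gavran, {\it Tangent bundle of a manifold of $K3^{[2]}$-type is rigid}, arXiv:2103.13522.

\bibitem[H]{H} D.~Huybrechts, {\it Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KLS]{KLS} D.~Kaledin, M.~Lehn, C.~Sorger, {\it Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.

\bibitem[K]{K} S.~Kobayashi, {\it Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[M]{M} E.~Markman, {\it The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020), 199--245.

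\bibitem[OG1]{OG1} K.~O'Grady, {\it Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999), 49--117.

\bibitem[OG2]{OG2} K.~O'Grady, {\it Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$}, Commun. Contemp. Math. 10 (2008), 553--608.

\bibitem[S]{S} G.~Scheja, {\it Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961), 345--360.

\bibitem[V1]{V1} M.~Verbitsky, {\it Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996), 633--669.

\bibitem[V2]{V2} M.~Verbitsky, {\it Hyperholomorphic sheaves and new examples of hyperk\"ahler manifolds}, arXiv:alg-geom/9712012, version of October 2012.

\bibitem[V3]{V3} M.~Verbitsky, {\it Hypercomplex varieties}, Comm. Anal. Geom. 7 (1999), 355--396.

\end{thebibliography}
}

\end{document}
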